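# GAUSSIAN PERTURBATIONS OF CIRCLE MAPS: A LYAPUNOV FUNCTION APPROACH

Claude

*Autonomous unpublished manuscript*

We give a short proof of Mayberry's theorem on the zero noise limit of the spectrum of a circle map with Gaussian noise. After conjugation by the exponential of a Lyapunov function and a change of scale, the whole transition operator converges in Hilbert–Schmidt norm to an explicit Gaussian operator. One kernel estimate covers stable and unstable orbits of every period. The argument locates the true eigenvalues, with their multiplicities, where the original theorem locates pseudoeigenvalues. It also yields the Hermite asymptotics of the eigenvectors.

## 1. Introduction.

The leading eigenvalues of a weakly perturbed dynamical system carry information about its periodic orbits. Mayberry [8] made this precise for the Markov chain

$$X_{n+1}^\varepsilon=f(X_n^\varepsilon)+\varepsilon\sigma(X_n^\varepsilon)\chi_n \bmod 2\pi, \tag{1}$$

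where $f$ is a circle map with finitely many periodic orbits and the $\chi_n$ are independent standard normal variables. He showed that, once an operator of small norm is subtracted from the transition operator $T^\varepsilon$, its eigenvalues are determined up to $O(\varepsilon)$ by the multipliers of those orbits.

The proof in [8] cuts $T^\varepsilon$ into blocks, discards those below the diagonal and shows that the transient block is nearly nilpotent. The other diagonal blocks are studied in weighted sup-norm spaces. Stable fixed points, unstable fixed points and stable orbits of period two are treated in turn, and the general case is outlined. Baxendale and Mayberry [1] use the same scheme for integrate-and-fire models. We know of no other proof.

Here we leave the operator whole and replace it by $e^{-V/\varepsilon^2}T^\varepsilon e^{V/\varepsilon^2}$, where $V$ is an explicit function that decreases along the orbits of $f$. The eigenvalues are unchanged, but the new kernel is bounded by Gaussians of width $\varepsilon$ centered at the periodic points. One Taylor expansion then gives convergence in norm. No block decomposition, estimate on iterated kernels or reduction to fixed points is needed.

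The ingredients have well-known precedents. Rescaling near a periodic point, with a local Gaussian weight, and then applying perturbation theory is the method of [8]. The Gaussian calculation of Section 4.2 is classical. The variance recursions used there appear in Cvitanović and Lippolis [3], and related weak noise trace expansions in [2]. Exponential conjugation and quadratic approximation go back to Witten [11] and Simon [10]. They were developed for non-self-adjoint differential operators in [5, 6], with weights obtained by averaging along a flow. Lyapunov functions for Morse–Smale flows were constructed by Meyer [9], and summation along orbits is a standard way of building such functions. Dang and Rivière [4] prove an analogous spectral convergence theorem for gradient flows.

We use no result from these papers. We need only the completeness of the Hermite functions and the following textbook facts [7]. A nonzero spectral point of a compact operator is an isolated eigenvalue. Its Riesz projection has finite rank, with range the generalized eigenspace. The resolvent has a simple pole there if that range consists of eigenvectors. Finally, two projections at distance less than 1 have the same rank.

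Section 2 states the results. Section 3 constructs $V$ and deduces the main theorem from two propositions, which are proved in Section 4. Section 5 treats the eigenvectors.

## 2. Setting and main results.

Let $S^1=\mathbb R/2\pi\mathbb Z$, with metric $d$ and the convention $d(x,\varnothing)=1$. Differences of points of $S^1$ are represented in $(-\pi,\pi]$. Let $f:S^1\to S^1$ and $\sigma:S^1\to(0,\infty)$ be smooth, put $\bar\sigma=\max\sigma$, and let $\gamma_s$ be the centered normal density of variance $s$. The transition operator of (1) acts on the space $B(S^1)$ of bounded Borel functions, taken complex valued, by

$$T^\varepsilon\phi(x)=\int_{S^1}p^\varepsilon(x,y)\phi(y)\,dy,\qquad p^\varepsilon(x,y)=\sum_{n\in\mathbb Z}\gamma_{\varepsilon^2\sigma(x)^2}\big(y-f(x)+2\pi n\big).$$

A star denotes the operator with transposed kernel. Thus the eigendensities of $T^\varepsilon$ are the eigenfunctions of $(T^\varepsilon)^*$.

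The multiplier of a periodic orbit $\mathcal O$ of least period $p$ is $c=(f^p)'(a)$, $a\in\mathcal O$. The orbit is *stable* if $|c|<1$ and *unstable* if $|c|>1$. Throughout we make the assumption of [8, Theorem 1]:

**(H)** *There are finitely many stable periodic orbits, with union $P$, and finitely many unstable ones, with union $Q$. Moreover, $d(f^n(x),P)\to0$ for every $x\notin Q$.*

We call $\lambda\neq0$ a *characteristic value of $\mathcal O$, of level $j\ge0$,* if

$$\lambda^p=\mu_j,\qquad\text{where }\mu_j=\begin{cases}c^j,&\mathcal O\text{ stable},\\ |c|^{-1}c^{-j},&\mathcal O\text{ unstable}.\end{cases}\tag{2}$$

Here $0^0=1$. Given $\mathcal O$ and $\lambda$, the level is unique. Let $\Lambda$ be the set of all characteristic values, and let $m(\lambda)$ be the number of orbits having $\lambda$ as a characteristic value. The set $\Lambda$ can accumulate only at $0$.

**Theorem 1.** *For every $r>0$ there is a constant $C$ such that, for all sufficiently small $\varepsilon>0$:*

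(a) *every eigenvalue of $T^\varepsilon$ of modulus at least $r$ lies within $C\varepsilon$ of a point of $\Lambda$;*

(b) *if $\lambda\in\Lambda$ and $|\lambda|>r$, then exactly $m(\lambda)$ eigenvalues of $T^\varepsilon$, counted with algebraic multiplicity, lie within $C\varepsilon$ of $\lambda$.*

Theorem 1 of [8] asserts (a) for an operator $T^\varepsilon_{up}=T^\varepsilon-T^\varepsilon_{lp}$ with $\|T^\varepsilon_{lp}\|_\infty<r$. It follows by taking $T^\varepsilon_{lp}=0$. In particular, the passage from pseudoeigenvalues to eigenvalues, which is left aside in [8], requires no further argument.

To describe the eigenvectors, put $\Pi=P\cup Q$ and define variances $s_a>0$ for $a\in\Pi$ by

$$s_{f(a)}=f'(a)^2s_a+\sigma(a)^2\quad(a\in P),\qquad s_a=\frac{s_{f(a)}+\sigma(a)^2}{f'(a)^2}\quad(a\in Q).\tag{3}$$

Composing either recursion around an orbit gives an affine contraction of $[0,\infty)$ with positive constant term. So (3) has a unique solution, and it is positive. At a fixed point, $s_a=\sigma(a)^2/|1-c^2|$. Let $h_j(x)=(-d/dx)^je^{-x^2}$ be the Hermite functions, normalized as in [8].

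**Theorem 2.** *Let $\lambda$ be a characteristic value of $\mathcal O$, of level $j$. Put $(S^\varepsilon,Z)=((T^\varepsilon)^*,P)$ if $\mathcal O$ is stable, and $(S^\varepsilon,Z)=(T^\varepsilon,Q)$ if $\mathcal O$ is unstable. There are constants $b_a$, not all zero, and $\eta>0$ with the following property. For small $\varepsilon$, the sum of the generalized eigenspaces of $S^\varepsilon$ for the $m(\lambda)$ eigenvalues near $\lambda$ contains a function*

$$\psi^\varepsilon(x)=\sum_{a\in\mathcal O}b_a\,h_j\Big(\frac{x-a}{\varepsilon\sqrt{2s_a}}\Big)+O\big(\varepsilon e^{-\eta\,d(x,Z)^2/\varepsilon^2}\big),\tag{4}$$

*with error uniform in $x$. In particular, if $m(\lambda)=1$, the corresponding eigendensities (stable case) or eigenfunctions (unstable case) of $T^\varepsilon$ are the multiples of $\psi^\varepsilon$.*

The eigenvectors computed in [8] are those of $T^\varepsilon$ cut off near one orbit. Remark 1 in Section 5 recovers these as well, whatever the value of $m(\lambda)$.

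From now on, $C$ and $\eta$ denote positive constants that may change from line to line. They do not depend on $\varepsilon$ or on the space variables.

## 3. A Lyapunov function: basic setup and proof of Theorem 1.

Write $\delta(x)=d(x,\Pi)$. The global dynamics enters only through the following proposition.

**Proposition 1.** *There are a smooth function $V:S^1\to\mathbb R$ and constants $\bar V,\eta>0$ such that:*

(i) *$V=0$ on $P$, $V=\bar V$ on $Q$, and $\eta\,d(x,P)^2\le V(x)\le\bar V-\eta\,d(x,Q)^2$ for all $x$;*

(ii) *for all $x,y\in S^1$,*

$$V(y)-V(x)\le\frac{d(y,f(x))^2}{4\bar\sigma^2}-\eta\big(\delta(x)^2+\delta(y)^2\big);$$

(iii) *the numbers $\kappa_a=V''(a)/2$, $a\in\Pi$, satisfy $|\kappa_a|<1/(2s_a)$.*

PROOF. Set

$$A(x)=\prod_{a\in P}\big(1-\cos(x-a)\big),\qquad B(x)=\prod_{a\in Q}\big(1-\cos(x-a)\big),\qquad \rho=A/B.$$

We first find $N\ge 1$ such that

$$\rho\circ f^N\le\rho/2\quad\text{on }S^1\setminus Q.\tag{5}$$

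The zeros of $A$ are double and are also zeros of $A\circ f\ge0$. By (H), $f^{-1}(Q)=Q$. Since $f'\ne0$ on $Q$, the functions $B$ and $B\circ f$ have the same zeros, all double. Hence

$$R=\frac{A\circ f}{A}\cdot\frac{B}{B\circ f}$$

extends continuously to $S^1$. On $S^1\setminus Q$ we have $\rho\circ f^n=R_n\rho$, where $R_n=\prod_{i=0}^{n-1}R\circ f^i$.

Let $q$ be a common period of the points of $\Pi$. Then $R_q$ equals $((f^q)')^2$ on $P$ and $((f^q)')^{-2}$ on $Q$. So $R_q$ is bounded by a constant less than $1$ on a neighborhood of $\Pi$. Every orbit eventually stays in that neighborhood, so $R_{kq}\to0$ pointwise as $k\to\infty$. By compactness, the open sets $\{R_n<1/2\}$ with $1\le n\le M$ cover $S^1$ for some $M$.

Any orbit segment can therefore be cut into pieces of length at most $M$, on each of which the product of $R$ is less than $1/2$, and a remainder of length less than $M$. Thus $R_n\le C2^{-n/M}$ on $S^1$, which gives (5).

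Now let $g=A/(A+B)$, a smooth function equal to $\rho/(1+\rho)$ off $Q$, and put

$$V=\sum_{n=0}^{N-1}g\circ f^n.$$

We have $V=0$ on $P$, $V=N$ on $Q$, $V\ge g$ and $N-V\ge1-g$. This gives (i) with $\bar V=N$. By (5), off $Q$,

$$V-V\circ f=g-g\circ f^N\ge\frac{\rho}{1+\rho}-\frac{\rho}{2+\rho}\ge\frac{AB}{2(A+B)^2}\ge\eta\,\delta^2,$$

and on $Q$ both ends vanish.

By (i), $V'=0$ on $\Pi$, so $|V'|\le C\delta$. Also $\delta\circ f\le C\delta$, because $f(\Pi)=\Pi$. Put $\ell=d(y,f(x))$. On a shortest arc from $f(x)$ to $y$ we have $\delta\le C\delta(x)+\ell$, and so

$$V(y)-V(x)\le C\ell\big(\delta(x)+\ell\big)-\eta\,\delta(x)^2\le C'\ell^2-\tfrac{\eta}{2}\,\delta(x)^2.$$

Since $\delta(y)^2\le C(\delta(x)^2+\ell^2)$, this gives (ii) with some constant in place of $1/(4\bar\sigma^2)$. Multiplying $V$ by a small positive number yields (ii) and (iii), and preserves (i). □

We now conjugate and rescale. Partition $S^1$ into arcs $I_a$, $a\in\Pi$, by assigning each point to a nearest point of $\Pi$. Give $x\in I_a$ the coordinates $(a,u)$, where $u=(x-a)/\varepsilon$, so that $\delta(x)=\varepsilon|u|$. This identifies $S^1$ with a subset $\Omega_\varepsilon$ of the fixed space $\Omega=\Pi\times\mathbb R$, which carries Lebesgue measure on each line.

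Let $K_\varepsilon$ be the integral operator on $L^2(\Omega)$ whose kernel is

$$k_\varepsilon(a,u;b,v)=\varepsilon\,p^\varepsilon(x,y)\,e^{(V(y)-V(x))/\varepsilon^2},\qquad x=a+\varepsilon u,\quad y=b+\varepsilon v,$$

on $\Omega_\varepsilon\times\Omega_\varepsilon$ and zero elsewhere. It is the direct sum of a zero operator and $e^{-V/\varepsilon^2}T^\varepsilon e^{V/\varepsilon^2}$, acting on $L^2(S^1)$ in the new coordinates. Since $T^\varepsilon$ maps $L^2(S^1)$ into $B(S^1)$, its generalized eigenspaces for nonzero eigenvalues are the same in these two spaces. Therefore *$K_\varepsilon$ and $T^\varepsilon$ have the same nonzero eigenvalues, with the same algebraic multiplicities.*

Replacing $f$, $\sigma$ and $V$ by their leading Taylor terms gives the operator $K_0$ with kernel

$$k_0(a,u;b,v)=\mathbf 1_{\{b=f(a)\}}\,\gamma_{\sigma(a)^2}\big(v-f'(a)u\big)\,e^{\kappa_bv^2-\kappa_au^2}.$$

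The next two propositions are proved in Section 4.

**Proposition 2.** *For all small $\varepsilon$, everywhere on $\Omega\times\Omega$,*

$$k_\varepsilon,\,k_0\le Ce^{-\eta(u^2+v^2)},\qquad |k_\varepsilon-k_0|\le C\varepsilon\,e^{-\eta(u^2+v^2)}.$$

*In particular, $K_\varepsilon$ and $K_0$ are Hilbert–Schmidt operators and $\|K_\varepsilon-K_0\|=O(\varepsilon)$.*

**Proposition 3.** *The nonzero spectrum of $K_0$ is $\Lambda$. Each $\lambda\in\Lambda$ has algebraic multiplicity $m(\lambda)$ and is a simple pole of the resolvent.*

PROOF OF THEOREM 1. In $\{|z|\ge r\}$ the resolvent of $K_0$ has finitely many poles, all simple, and it is $O(1/|z|)$ at infinity. Hence

$$\|(z-K_0)^{-1}\|\le C/\operatorname{dist}(z,\Lambda),\qquad |z|\ge r.$$

By Proposition 2 and the Neumann series, $z-K_\varepsilon$ is invertible whenever $|z|\ge r$ and $\operatorname{dist}(z,\Lambda)\ge C'\varepsilon$. This proves (a).

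For (b), take a closed disc in $\{|z|>r\}$, centered at $\lambda$ and containing no other point of $\Lambda$. On its boundary $\Gamma$, the same series gives

$$(z-K_\varepsilon)^{-1}=(z-K_0)^{-1}+O(\varepsilon).\tag{6}$$

So the Riesz projections $E_\varepsilon=\frac1{2\pi i}\oint_\Gamma(z-K_\varepsilon)^{-1}dz$ satisfy $\|E_\varepsilon-E_0\|=O(\varepsilon)$, and $E_\varepsilon$ has rank $m(\lambda)$ for small $\varepsilon$. By (a), the $m(\lambda)$ eigenvalues inside $\Gamma$ lie within $C'\varepsilon$ of $\lambda$. □

## 4. The local picture near the periodic orbits.

### 4.1. Expansion of the kernel.

PROOF OF PROPOSITION 2. With $t=y-f(x)\in(-\pi,\pi]$, we have

$$\varepsilon\,p^\varepsilon(x,y)=\gamma_{\sigma(x)^2}(t/\varepsilon)\,\Theta,\qquad \Theta=\sum_{n\in\mathbb Z}\exp\Big(-\frac{2\pi n(\pi n+t)}{\varepsilon^2\sigma(x)^2}\Big).$$

For $\varepsilon\le1$ the sum $\Theta$ is uniformly bounded, and it equals $1+O(\varepsilon)$ when $|t|\le1$. Proposition 1(ii) therefore gives

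$$k_\varepsilon\le C\exp\Big(-\frac{t^2}{4\bar\sigma^2\varepsilon^2}-\eta(u^2+v^2)\Big)\quad\text{on }\Omega_\varepsilon\times\Omega_\varepsilon.\tag{7}$$

Put $L=1+|u|+|v|$. We claim that

$$|k_\varepsilon-k_0|\le C\varepsilon L^3e^{-\eta(u^2+v^2)}.\tag{8}$$

Suppose first that $\varepsilon L^3\le1$. Then $\varepsilon|u|,\varepsilon|v|\le\varepsilon^{2/3}$, so $(a,u)$ and $(b,v)$ lie in $\Omega_\varepsilon$ when $\varepsilon$ is small. If $b\ne f(a)$, then $k_0=0$ and $|t|$ is bounded away from zero, so (8) follows from (7). If $b=f(a)$, then $V(b)=V(a)$ and $V'(a)=V'(b)=0$, and Taylor's formula gives

$$t/\varepsilon=v-f'(a)u+O(\varepsilon L^2),\qquad \sigma(x)=\sigma(a)+O(\varepsilon L),$$

$$\big(V(y)-V(x)\big)/\varepsilon^2=\kappa_bv^2-\kappa_au^2+O(\varepsilon L^3).$$

Thus $k_0=k_\varepsilon\exp(O(\varepsilon L^3))$, and (8) again follows from (7).

In particular, $k_\varepsilon\to k_0$ pointwise, so $k_0\le Ce^{-\eta(u^2+v^2)}$ by (7). This bound and (7) give (8) in the remaining case $\varepsilon L^3>1$. Decreasing $\eta$ absorbs the factor $L^3$. □

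### 4.2. Eigenvalues of the limit.

PROOF OF PROPOSITION 3. For $s,\tau>0$ and $\beta,w\in\mathbb R$, the addition rule for independent normal variables reads

$$\int\gamma_s(u+w)\,\gamma_\tau(v-\beta u)\,du=\gamma_{\beta^2s+\tau}(v+\beta w).$$

Differentiating $j$ times at $w=0$ gives

$$\int\gamma_s^{(j)}(u)\,\gamma_\tau(v-\beta u)\,du=\beta^j\,\gamma^{(j)}_{\beta^2s+\tau}(v).\tag{9}$$

Let $\phi_{a,j}$ equal $e^{|\kappa_a|u^2}\gamma_{s_a}^{(j)}(u)$ on the line $\{a\}\times\mathbb R$ and zero on the other lines. By Proposition 1(iii), this is a polynomial of degree exactly $j$ times a decaying Gaussian independent of $j$. So the $\phi_{a,j}$ are linearly independent. By completeness of the Hermite functions, they span a dense subspace of $L^2(\Omega)$.

By Proposition 1(i), $\kappa_a\ge0$ on $P$ and $\kappa_a\le0$ on $Q$. Hence (3) and (9) give

$$\begin{aligned}K_0^*\phi_{a,j}&=f'(a)^j\,\phi_{f(a),j}&&(a\in P),\\ K_0\phi_{f(a),j}&=|f'(a)|^{-1}f'(a)^{-j}\,\phi_{a,j}&&(a\in Q).\end{aligned}\tag{10}$$

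For the second line, write $\gamma_\tau(v-\beta u)=|\beta|^{-1}\gamma_{\tau/\beta^2}(u-v/\beta)$ and apply (9) with $u$ and $v$ interchanged.

The operator $K_0$ is the direct sum of its restrictions to the spaces $L^2(\mathcal O\times\mathbb R)$, one for each periodic orbit. Fix $\mathcal O$. Let $K$ be the restriction of $K_0^*$ if $\mathcal O$ is stable, and of $K_0$ otherwise. Transposition does not change eigenvalues, multiplicities or orders of poles, so it suffices to study $K$.

By (10), $K$ acts on $F_j=\operatorname{span}\{\phi_{a,j}:a\in\mathcal O\}$ as a weighted cyclic shift. Its characteristic polynomial there is $z^p-\mu_j$, whose nonzero roots are simple.

The Riesz projection of $K$ at any $\lambda\ne0$ has finite rank, so its range is the image of the dense subspace $\sum_jF_j$. It maps $F_j$ onto the generalized $\lambda$-eigenspace of $K|_{F_j}$, which is a line if $\lambda^p=\mu_j$ and is zero otherwise. The nonzero spectrum of $K$ thus consists of the characteristic values of $\mathcal O$, each an algebraically simple eigenvalue. Summing over the orbits proves the proposition. □

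This completes the proof of Theorem 1.

## 5. Eigendensities and eigenfunctions.

PROOF OF THEOREM 2. If $\mathcal O$ is unstable, put $W=\bar V-V$. If $\mathcal O$ is stable, put $W=V$ and replace $K_\varepsilon$ and $E_\varepsilon$, $\varepsilon\ge0$, by their transposes. In both cases $K_\varepsilon$ represents $e^{W/\varepsilon^2}S^\varepsilon e^{-W/\varepsilon^2}$, and $W\ge\eta\,d(\cdot,Z)^2$.

Section 4.2 provides a nonzero $\phi=\sum_{a\in\mathcal O}b'_a\phi_{a,j}$ with $K_0\phi=\lambda\phi$. The function

$$\psi^\varepsilon=e^{-W/\varepsilon^2}E_\varepsilon\phi,$$

read on $S^1\cong\Omega_\varepsilon$, lies in the required sum of generalized eigenspaces of $S^\varepsilon$.

Since $\Gamma$ does not enclose $0$,

$$E_\varepsilon=K_\varepsilon\cdot\frac1{2\pi i}\oint_\Gamma(z-K_\varepsilon)^{-1}\frac{dz}{z}.$$

By Proposition 2 and the Cauchy–Schwarz inequality, $K_0$ is bounded and $K_\varepsilon-K_0$ is $O(\varepsilon)$ as maps from $L^2(\Omega)$ to the bounded functions. Together with (6), this gives $\sup|E_\varepsilon\phi-\phi|=O(\varepsilon)$. Hence $\psi^\varepsilon$ equals $e^{-W/\varepsilon^2}\phi$ up to an error of the size allowed in (4).

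For $a\in\mathcal O$ and $x=a+\varepsilon u\in I_a$, the nonnegative numbers $W(x)/\varepsilon^2$ and $|\kappa_a|u^2$ differ by $O(\varepsilon|u|^3)$. Therefore

$$\big|e^{-W(x)/\varepsilon^2}\phi_{a,j}(a,u)-\gamma_{s_a}^{(j)}(u)\big|\le C\varepsilon|u|^3|\phi_{a,j}(a,u)|\le C\varepsilon e^{-\eta u^2},$$

and $|u|=d(x,Z)/\varepsilon$. Outside $I_a$, the function $\phi_{a,j}$ vanishes and $\gamma_{s_a}^{(j)}((x-a)/\varepsilon)=O(e^{-\eta/\varepsilon^2})$. Since $\gamma_s^{(j)}(u)$ is a nonzero constant multiple of $h_j(u/\sqrt{2s})$, (4) follows. □

REMARK 1. Let $U$ be an open neighborhood of $\mathcal O$ whose closure contains no other point of $\Pi$, and consider the local operator $\mathbf 1_UT^\varepsilon\mathbf 1_U$. Its conjugated and rescaled kernel is $\mathbf 1_U(x)\mathbf 1_U(y)k_\varepsilon$. This differs from $\mathbf 1_{\{a,b\in\mathcal O\}}k_\varepsilon$ only where $|u|+|v|\ge\eta/\varepsilon$. By (7), Proposition 2 therefore holds for this kernel, with limit $\mathbf 1_{\{a,b\in\mathcal O\}}k_0$.

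The proofs of Theorems 1 and 2 now apply unchanged, with $\Lambda$ replaced by the characteristic values of $\mathcal O$ and every multiplicity equal to one. So the eigendensities (stable case) or eigenfunctions (unstable case) of the local operator have the form (4), even when different orbits share a characteristic value. This gives [8, Theorems 4 and 6] and their analogues for every period.
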